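\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Gid}{\mathsf{Gid}}
\DeclareMathOperator{\Gfd}{\mathsf{Gfd}}
\DeclareMathOperator{\Rid}{\mathsf{Rid}}
\DeclareMathOperator{\rid}{\mathsf{rid}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\grade}{\mathsf{grade}}
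\DeclareMathOperator{\hgt}{\mathsf{height}}
\newcommand{\CMid}{\mathsf{CM_{Hom}id}}
\newcommand{\CMfd}{\mathsf{CM_{*}fd}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\CMI}{\mathcal{CMI}_0}
\newcommand{\CMF}{\mathcal{CMF}_0}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}

\title[A Baer criterion for restricted injective dimensions]{A Baer criterion for restricted injective dimensions over Cohen-Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hrbek and Le Gros that a commutative noetherian ring of finite Krull dimension is Cohen-Macaulay exactly when its modules of finite projective dimension form a class of finite type. The proof extends a homomorphism by Zorn's lemma, as in Baer's criterion for injectivity. It needs no tilting module and no reduction to countably generated modules. We then deduce their description of the minimal tilting class as the class of Cohen-Macaulay Hom injective modules, together with its envelopes, its dual class and its canonical filtrations.
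\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By Baer's criterion, finitely generated test modules suffice to compute injective dimension. The situation is less clear when the test modules must lie in the class $\Pcal$ of modules of finite projective dimension. Over a commutative noetherian ring $R$, Christensen, Foxby, and Frankild \cite{CFF02} accordingly introduced two restricted injective dimensions: the large one, $\Rid_R$, is tested on all of $\Pcal$, and the small one, $\rid_R$, on its finitely generated members. Hrbek and Le Gros \cite{HLG1} determined when the two agree, and showed that the modules on which they vanish then behave much like Gorenstein injective modules over a Gorenstein ring. The purpose of this paper is to give a simpler proof of their main results \cite[Theorems 1.1 and 3.14, Corollary 3.16]{HLG1}, which we state together.

\begin{theorem}[Hrbek and Le Gros]\label{main}
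Let $R$ be a commutative noetherian ring with $\dim(R)<\infty$.
\begin{itemize}
\item[(a)] \textup{[Theorem \ref{finite-type}]} The cotorsion pair $(\Pcal,\Pcal^{\perp_1})$ is of finite type if and only if $\Rid_R=\rid_R$, if and only if $R$ is Cohen-Macaulay.
\end{itemize}
Suppose that $R$ is Cohen-Macaulay, and write $\CMI$ and $\CMF$ for the classes of Cohen-Macaulay Hom injective and Cohen-Macaulay flat modules.
\begin{itemize}
\item[(b)] \textup{[Corollaries \ref{pair} and \ref{TCMI}]} $(\Pcal,\CMI)$ is the minimal tilting cotorsion pair.
\item[(c)] \textup{[Corollary \ref{pair}, Proposition \ref{dual}]} $\CMI$ is an enveloping and definable class, and its dual definable class is $\CMF$.
\item[(d)] \textup{[Theorem \ref{filtration}]} Every module in $\CMI$ has a canonical filtration.
\end{itemize}
\end{theorem}

The difficulty lies in showing that $\Pcal$ is of finite type over a Cohen-Macaulay ring. The proof in \cite{HLG1} rests on the classification of tilting classes, on the tilting module built from local cohomology in \cite{HNS}, and on the Raynaud-Gruson bound for the projective dimension of flat modules \cite{RG71}. The simplest earlier proof we know, and the closest to ours, is a second one by Hrbek and Le Gros \cite[Proposition 3.3]{HLG2}. It first reduces to countably generated modules by a deconstruction theorem of Raynaud and Gruson. It then finds a countable multiplicative set whose inversion makes the module projective, passes to a divisible preenvelope, and filters the torsion part of that preenvelope by modules over the rings $R/sR$.

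We keep two ideas from that proof: induction modulo a nonzerodivisor $s$, and the fact that the modules in question become projective over the artinian total ring of fractions. The latter is already used by Bazzoni and Herbera \cite{BH09}, and a similar noetherian induction appears in work of Positselski and Sl\'avik \cite{PS19}. All the other steps are replaced by one application of Zorn's lemma, modelled on Baer's \cite{Baer}. What makes this possible is to bound the \emph{flat} dimension. Such a bound survives both the passage from $L$ to $s^{-1}L$ and unions of arbitrary chains, so countability plays no role. The result, Theorem \ref{baer}, holds in any Krull dimension, and it yields the Raynaud-Gruson bound for Cohen-Macaulay rings as a consequence. On the other hand, \cite{HLG2} also treats each bound on the projective dimension separately, under Serre's conditions, and we do not recover that refinement.

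The paper is organized as follows. Notation and textbook facts are collected in \S\ref{s:prelim}. In \S\ref{s:tilting} we prove the Baer criterion and derive from it the finite type theorem and the canonical filtrations. The Cohen-Macaulay Hom injective modules are identified in \S\ref{s:cmid} by means of a Koszul complex, and \S\ref{s:flat} treats the Cohen-Macaulay flat modules by character duality. No result of \cite{HLG1}, \cite{HLG2}, \cite{HNS} or \cite{RG71} is used in the proofs.

\section{Preliminaries}\label{s:prelim}
All rings are nonzero, commutative and noetherian. For complexes we write $\Ext^i_R(X,Y)=H^i\RHom_R(X,Y)$, and we use lower indices by the rule $C_j=C^{-j}$. The character dual of a module $M$ is $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$.

\subsection{} Let $\Pcal_n$ and $\Fcal_n$ be the classes of $R$-modules of projective and of flat dimension at most $n$. Their unions over $n$ are $\Pcal$ and $\Fcal$, and $\Pcal^f$ consists of the finitely generated modules in $\Pcal$. We write $\Pcal(R)$, and so on, when the ring needs to be specified. Since $\Tor$ commutes with direct limits, $\Fcal_n$ is closed under direct limits. For a module or complex $M$, put
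\begin{align*}
\Rid_R(M)&=\sup\{i\mid \Ext^i_R(N,M)\neq0\text{ for some }N\in\Pcal\},\\
\rid_R(M)&=\sup\{i\mid \Ext^i_R(N,M)\neq0\text{ for some }N\in\Pcal^f\}.
\end{align*}

\subsection{}\label{ss:pairs} For a class $\Xcal$ of modules, $\Xcal^{\perp_1}$ and ${}^{\perp_1}\Xcal$ denote its right and left orthogonals for $\Ext^1_R$, and $\Xcal^\perp$ its right orthogonal for all $\Ext^i_R$ with $i>0$. A \emph{cotorsion pair} is a pair $(\Xcal,\Ycal)$ with $\Ycal=\Xcal^{\perp_1}$ and $\Xcal={}^{\perp_1}\Ycal$. It is \emph{of finite type} if $\Ycal=\Scal^\perp$ for some $n$ and some $\Scal\subseteq\Pcal^f\cap\Pcal_n$.

The following general facts are needed only for parts (b) and (c) of Theorem \ref{main}. The \emph{tilting} cotorsion pairs are exactly those of finite type \cite[Chapter 13]{GT12}; they are ordered by inclusion of their right classes. Such a pair $(\Xcal,\Ycal)$ is complete, and $\Ycal$ is \emph{definable}, meaning closed under products, direct limits and pure submodules \cite[Chapters 6 and 13]{GT12}. If the left class of a complete cotorsion pair is closed under direct limits, then its right class is enveloping \cite[Theorem 7.2.6]{EJ00}.

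\subsection{}\label{ss:CM} A regular sequence $\xx=x_1,\dots,x_k$ in $R$ is required to generate a proper ideal, and it may be empty. We write $R/\xx$ for the quotient ring, and $M[\xx]\cong\Hom_R(R/\xx,M)$ for the submodule of $M$ annihilated by $\xx$. The Koszul resolution gives $\pd_R(R/\xx)\le k\le\dim(R)$.

Suppose that $R$ is Cohen-Macaulay. Then so is $R/\xx$, and its associated primes are the primes $\qq\supseteq\xx$ of height $k$. Its total ring of fractions is therefore the artinian ring $\prod_\qq(R/\xx)_\qq$, the product being taken over these primes. Also, every proper ideal of height $k$ contains a regular sequence of length $k$. See \cite[\S2.1]{BH98}.

\subsection{}\label{ss:artinian} Over an artinian ring $A$, every module $N$ of finite flat dimension is projective. Indeed, suppose that $r=\fd_A(N)>0$. The functor $\Tor_r^A(-,N)$ is left exact and vanishes on $A$. Every simple module embeds in $A$, so the functor vanishes on simple modules, and hence on all finitely generated modules, a contradiction. Thus $N$ is flat, and flat modules over artinian rings are projective \cite[Theorem P]{B60}.

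\section{A Baer criterion for the minimal tilting class}\label{s:tilting}
We work with the class
$$\Tcal=\Tcal(R)=\{M\mid \Ext^1_R(R/\xx,M)=0\text{ for every regular sequence }\xx\text{ in }R\}.$$
If $s$ is a nonzerodivisor, then $\Ext^1_R(R/sR,M)\cong M/sM$. Hence every $M\in\Tcal$ is \emph{divisible}: $M=sM$ for all nonzerodivisors $s$.

\subsection{The criterion} The only preparation is a standard change of rings.

\begin{lemma}\label{reduce}
Let $M\in\Tcal(R)$, let $I$ be an injective resolution of $M$, and let $\xx$ be a regular sequence. Then $I[\xx]$ is an injective resolution of $M[\xx]$ over $R/\xx$, we have
$$\Ext^1_R(L,M)\cong\Ext^1_{R/\xx}(L,M[\xx])\quad\text{for every $R/\xx$-module $L$,}$$
and $M[\xx]\in\Tcal(R/\xx)$.
\end{lemma}
\begin{proof}
By iteration, it suffices to treat a single element $s$. The complex $I[s]$ consists of injective $R/sR$-modules. Its cohomology $\Ext^i_R(R/sR,M)$ vanishes for $i=1$ by assumption, and for $i>1$ because $\pd_R(R/sR)\le1$. This proves the first claim, and the second follows from $\Hom_R(L,I)=\Hom_{R/sR}(L,I[s])$. The third follows from the second, since a quotient of $R/sR$ by a regular sequence is also a quotient of $R$ by a regular sequence.
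\end{proof}

\begin{theorem}\label{baer}
Let $R$ be a Cohen-Macaulay ring. Then $\Ext^1_R(N,M)=0$ for all $N\in\Fcal$ and $M\in\Tcal$.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of nonzerodivisors of $R$. By noetherian induction, we may assume that the theorem holds over $R/sR$ for every nonunit $s\in\Sigma$. Suppose that $L\in\Fcal$ and that $s$ acts injectively on $L$. Then $\Tor^R_i(R/sR,L)=0$ for $i>0$, so a finite flat resolution of $L$ reduces to a finite flat resolution of $L/sL$ over $R/sR$. Lemma \ref{reduce} and the induction hypothesis give
\begin{equation}\label{E:step}
\Ext^1_R(L/sL,M)\cong\Ext^1_{R/sR}(L/sL,M[s])=0.
\end{equation}

Write $N=F/K$ with $F$ free, and choose $n$ with $K\in\Fcal_n$. We must extend a given homomorphism $f\colon K\to M$ to $F$. Note that $F\subseteq\Sigma^{-1}F$ and $K\subseteq\Sigma^{-1}K$. Consider the pairs $(L,g)$ such that
$$K\subseteq L\subseteq\Sigma^{-1}K,\qquad L\in\Fcal_n,\qquad g\colon L\to M\text{ extends }f,$$
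ordered by extension. Since $\Fcal_n$ is closed under unions of chains, Zorn's lemma provides a maximal pair $(L,g)$.

Let $s\in\Sigma$ be a nonunit, and consider $L\subseteq s^{-1}L\subseteq\Sigma^{-1}K$. Multiplication by $s$ gives isomorphisms
$$s^{-1}L\cong L\qquad\text{and}\qquad s^{-1}L/L\cong L/sL.$$
By the first, $s^{-1}L\in\Fcal_n$. By the second and \eqref{E:step}, $g$ extends to $s^{-1}L$. Maximality forces $s^{-1}L=L$. As this holds for every such $s$, we have $L=\Sigma^{-1}K$.

Finally, $\Sigma^{-1}N$ has finite flat dimension over the artinian ring $\Sigma^{-1}R$, so it is projective over that ring by \S\ref{ss:artinian}. Thus $\Sigma^{-1}K$ is a direct summand of $\Sigma^{-1}F$, and $g$ extends to $\Sigma^{-1}F$. The restriction of this map to $F$ extends $f$.
\end{proof}

The class $\Fcal$ is closed under syzygies, so the higher Ext groups vanish as well. Since $R/\xx\in\Pcal^f\subseteq\Pcal\subseteq\Fcal$, over any Cohen-Macaulay ring we obtain
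\begin{equation}\label{E:classes}
\Tcal=\Fcal^{\perp}=\Fcal^{\perp_1}=\Pcal^{\perp}=\Pcal^{\perp_1}=(\Pcal^f)^{\perp}.
\end{equation}

\subsection{Finite type} Two of the implications in Theorem \ref{main}(a) now follow by dimension shifting.

\begin{cor}\label{Rid}
Let $R$ be a Cohen-Macaulay ring and $M$ a cohomologically bounded complex. Then
$$\Rid_R(M)=\rid_R(M)=\sup\{i\mid\Ext^i_R(R/\xx,M)\neq0\text{ for some regular sequence }\xx\}.$$
\end{cor}
\begin{proof}
Each term is at least as large as the next. Suppose that the last one is at most an integer $n$. The empty sequence shows that $H^i(M)=0$ for $i>n$. So if $I$ is a bounded below injective resolution of $M$, then $I^n\to I^{n+1}\to\cdots$ is an injective resolution of a module $Z$, and $\Ext^j_R(N,Z)\cong\Ext_R^{n+j}(N,M)$ for all modules $N$ and all $j>0$. Hence $Z\in\Tcal=\Pcal^\perp$, which gives $\Rid_R(M)\le n$.
\end{proof}

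\begin{cor}\label{pair}
Let $R$ be a Cohen-Macaulay ring of dimension $d<\infty$. Then $\Pcal=\Pcal_d=\Fcal_d=\Fcal$, and $(\Pcal,\Tcal)$ is a cotorsion pair of finite type. It is the minimal tilting cotorsion pair, and $\Tcal$ is definable and enveloping.
\end{cor}
\begin{proof}
As $\pd_R(R/\xx)\le d$, a $d$-th cosyzygy of any module $Y$ lies in $\Tcal$. Therefore $\Ext^{d+1}_R(N,Y)=0$ for all $N\in{}^{\perp_1}\Tcal$. Together with Theorem \ref{baer}, this gives
$${}^{\perp_1}\Tcal\subseteq\Pcal_d\subseteq\Fcal_d\subseteq\Fcal\subseteq{}^{\perp_1}\Tcal.$$
These classes are thus equal, and they equal $\Pcal$ because $\Pcal_d\subseteq\Pcal\subseteq\Fcal$. By \eqref{E:classes}, $(\Pcal,\Tcal)$ is a cotorsion pair of finite type. It is minimal since $\Tcal\subseteq\Scal^\perp$ for every $\Scal\subseteq\Pcal^f$. The remaining claims follow from \S\ref{ss:pairs}, as $\Pcal=\Fcal_d$ is closed under direct limits.
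\end{proof}

For the converse, \cite{HLG1} and \cite{HLG2} use a construction of Bass \cite[\S5]{B62}. We do the same, but we need only its easiest case, which we write out.

\begin{theorem}\label{finite-type}
For a ring $R$ of finite Krull dimension, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is Cohen-Macaulay,
\item[(ii)] $(\Pcal,\Pcal^{\perp_1})$ is a cotorsion pair of finite type,
\item[(iii)] $\Rid_R$ and $\rid_R$ agree on cohomologically bounded complexes,
\item[(iv)] $\Rid_R$ and $\rid_R$ agree on modules.
\end{enumerate}
\end{theorem}
\begin{proof}
The two corollaries show that (i) implies (ii) and (iii), and (iv) is a special case of (iii).

(ii)$\implies$(iv): Write $\Pcal^{\perp_1}=\Scal^\perp$ with $\Scal\subseteq\Pcal^f$. If $M\neq0$ and $j\ge\rid_R(M)$, then a $j$-th cosyzygy of $M$ lies in $\Scal^\perp$, so $\Ext^{j+1}_R(N,M)=0$ for all $N\in\Pcal$.

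(iv)$\implies$(i): Suppose that $R_\mm$ is not Cohen-Macaulay for some maximal ideal $\mm$. Take a regular sequence $\xx$ in $\mm$ of length $k=\depth(R_\mm)$. The local ring $A=(R/\xx)_\mm$ has positive dimension, so some $a\in\mm$ is not nilpotent in $A$. The module
$$N=(R/\xx)[a^{-1}]\cong(R/\xx)[t]/(1-at)$$
has projective dimension at most one over $R/\xx$, and so $N\in\Pcal(R)$. Moreover, $N_\mm=aN_\mm\neq0$, so by Krull's intersection theorem $N_\mm$ does not embed in a free $A$-module. Thus $\pd_A(N_\mm)=1$. The first change of rings theorem \cite[Theorem 4.3.3]{Wei94}, applied $k$ times, gives $\pd_{R_\mm}(N_\mm)=k+\pd_A(N_\mm)=k+1$.

Choose an $R_\mm$-module $M$ with $\Ext^{k+1}_{R_\mm}(N_\mm,M)\neq0$. For every $R$-module $L$ we have $\Ext^i_R(L,M)\cong\Ext^i_{R_\mm}(L_\mm,M)$, so $\Rid_R(M)\ge k+1$. But the Auslander-Buchsbaum formula gives $\pd_{R_\mm}(L_\mm)\le k$ for all $L\in\Pcal^f$, so $\rid_R(M)\le k$.
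\end{proof}

\subsection{Localization and canonical filtrations} Membership in $\Tcal$ can be checked locally.

\begin{lemma}\label{local}
Let $R$ be a Cohen-Macaulay ring and $\pp$ a prime ideal.
\begin{enumerate}
\item[(i)] An $R_\pp$-module lies in $\Tcal(R_\pp)$ if and only if it lies in $\Tcal(R)$.
\item[(ii)] If $M\in\Tcal(R)$, then $M_\pp\in\Tcal(R_\pp)$. Conversely, if $M_\mm\in\Tcal(R_\mm)$ for all maximal ideals $\mm$, then $M\in\Tcal(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Fcal(R_\pp)=\{N_\pp\mid N\in\Fcal(R)\}$, and $\Ext^1_R(N,Y)\cong\Ext^1_{R_\pp}(N_\pp,Y)$ for every $R_\pp$-module $Y$. So (i) follows from $\Tcal=\Fcal^{\perp_1}$. Part (ii) follows from (i) and the isomorphism $\Ext^1_R(R/\xx,M)_\pp\cong\Ext^1_R(R/\xx,M_\pp)$.
\end{proof}

For an $R$-module $M$, let $M(\pp)=\Gamma_\pp(M_\pp)$ be the submodule of elements of $M_\pp$ annihilated by a power of $\pp$. It is $\pp$-local and $\pp$-torsion. Let $M_i$ consist of the elements of $M$ that vanish in $M_\qq$ for all primes $\qq$ of height less than $i$. The resulting \emph{canonical filtration} is due to Enochs and Huang \cite{EH11} over Gorenstein rings, and the following statement is \cite[Lemma 3.7 and Theorem 3.8]{HLG1}.

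\begin{theorem}\label{filtration}
Let $R$ be a Cohen-Macaulay ring of dimension $d<\infty$, and let $M\in\Tcal$. The chain $0=M_{d+1}\subseteq M_d\subseteq\dots\subseteq M_0=M$ satisfies
$$M_i/M_{i+1}\cong\bigoplus_{\hgt(\pp)=i}M(\pp).$$
For every prime $\pp$, we have $M(\pp)\in\Tcal$ and $\mathbf R\Gamma_\pp(M_\pp)\cong M(\pp)$.
\end{theorem}
\begin{proof}
Let $u\in M_i$. A prime $\pp$ of height $i$ at which $u$ does not vanish is minimal over the annihilator of $u$. There are finitely many such primes, and for each of them the image of $u$ lies in $M(\pp)$. Localization therefore defines a map $M_i\to\bigoplus_{\hgt(\pp)=i}M(\pp)$, whose kernel is $M_{i+1}$.

To see that it is surjective, let $\hgt(\pp)=i$ and $v\in M(\pp)$. Choose $r\geq1$ with $\pp^rv=0$ and a regular sequence $\xx$ of length $i$ in $\pp^r$. Then $M[\xx]\subseteq M_i$ and $v\in M[\xx]_\pp$. By Lemma \ref{reduce}, $M[\xx]$ is a divisible $R/\xx$-module, so it maps onto its localization at the nonzerodivisors of $R/\xx$. By \S\ref{ss:CM}, this localization is $\bigoplus_{\hgt(\qq)=i}M[\xx]_\qq$. Hence some element of $M[\xx]$ has image $v$ at $\pp$ and vanishes at all other primes of height $i$.

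For the last two claims, Lemma \ref{local} allows us to assume that $R$ is local with maximal ideal $\pp$. Let $z_1,\dots,z_i$ be a system of parameters. The sequences $z_1^r,\dots,z_i^r$ are regular, and the ideals they generate are cofinal with the powers of $\pp$. Thus \eqref{E:classes} gives
\begin{equation}\label{E:lc}
H^j_\pp(M)\cong\varinjlim_r\Ext^j_R(R/(z_1^r,\dots,z_i^r),M)=0\quad\text{for }j>0.
\end{equation}
This says that $\mathbf R\Gamma_\pp(M)\cong M(\pp)$. Let $I$ be an injective resolution of $M$. Since $\Gamma_\pp$ preserves injective modules, $\Gamma_\pp(I)$ is an injective resolution of $M(\pp)$. For any regular sequence $\xx$, Lemma \ref{reduce} now yields
$$\Ext^1_R(R/\xx,M(\pp))\cong H^1(\Gamma_\pp(I[\xx]))\cong H^1_{\pp/\xx}(M[\xx]).$$
The last module is zero by \eqref{E:lc} applied to $M[\xx]\in\Tcal(R/\xx)$.
\end{proof}

\section{Cohen-Macaulay Hom injective modules}\label{s:cmid}
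We now show that $\Tcal=\CMI$. Write $\Gid$ and $\Gfd$ for the Gorenstein injective and flat dimensions \cite{C00}, and put $\grade_Q(L)=\inf\{i\mid\Ext^i_Q(L,Q)\neq0\}$ for a module $L$ over a ring $Q$.

\subsection{} Following \cite{G01,SSY20}, a \emph{CM-quasi-deformation} of a local ring $R$ is a diagram $R\to S\gets Q$ of local homomorphisms, the first flat and the second surjective, such that $\Gfd_Q(S)=\grade_Q(S)$. This common value is finite. Hrbek and Le Gros \cite[Definition 4.2]{HLG1} define
$$\CMid_R(M)=\inf\{\Gid_Q(\RHom_R(S,M))-\Gfd_Q(S)\},$$
with the infimum taken over all CM-quasi-deformations. Over any ring $R$, the class $\CMI$ consists of the modules $M$ with $\CMid_{R_\mm}(M_\mm)\le0$ for every maximal ideal $\mm$.

\subsection{} We use three standard facts about a local ring $Q$.
\begin{enumerate}
\item[(G1)] For a cohomologically bounded complex $X$, we have $\Rid_Q(X)\le\Gid_Q(X)\le\id_Q(X)$. The first inequality holds because a Gorenstein injective module is a $j$-th cosyzygy for every $j$, and so lies in $\Pcal^\perp$.
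\item[(G2)] Let $L\neq0$ be finitely generated with $\Gfd_Q(L)<\infty$. Then
$$\grade_Q(L)\le\Gfd_Q(L)=\depth(Q)-\depth_Q(L),$$
the equality being the Auslander-Bridger formula, and $\Gfd_{Q_\qq}(L_\qq)<\infty$ for all primes $\qq$. On finitely generated modules of finite projective dimension, $\Gfd_Q$ equals $\pd_Q$. See \cite[Chapter 1 and Theorem 5.1.11]{C00}.
\item[(G3)] For every module $Y$, we have $\Gid_Q(Y^+)=\Gfd_Q(Y)$ \cite[Proposition 3.11]{Holm}.
\end{enumerate}

\begin{lemma}\label{truncate}
Let $A$ be a ring, $X$ a complex with $\Rid_A(X)\le n$, and $C$ a bounded complex of modules in $\Pcal(A)$ with $H_j(C)=0$ for $j>c$. Then $\Ext^i_A(C,X)=0$ for $i>n+c$.
\end{lemma}
\begin{proof}
The cokernel $D$ of $C_{c+1}\to C_c$ has a finite resolution by modules in $\Pcal(A)$, so $D\in\Pcal(A)$. The complex $C$ is quasi-isomorphic to $0\to D\to C_{c-1}\to\cdots$, which is a finite iterated extension of complexes $N[j]$ with $N\in\Pcal(A)$ and $j\le c$. For these, $\Ext^i_A(N[j],X)=\Ext^{i-j}_A(N,X)=0$ when $i>n+c$.
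\end{proof}

Both inequalities in the next proposition come from this lemma, applied once over $R$ and once over $Q$. As in \cite{HLG1}, we use a Cohen presentation, following \cite{G01}, and the localized Auslander-Bridger formula, following \cite{SSY20}. The step involving $S/R$ is borrowed from the proof of \cite[Lemma 4.12]{HLG1}.

\begin{prop}\label{CMRid}
Let $R$ be a local Cohen-Macaulay ring and $M$ a cohomologically bounded complex. Then $\CMid_R(M)=\Rid_R(M)$.
\end{prop}
\begin{proof}
We may assume that $M$ is not acyclic. By Corollary \ref{pair}, $n=\Rid_R(M)$ is then an integer, and $\Fcal(R)=\Pcal(R)$. Given a CM-quasi-deformation $R\to S\gets Q$, put $g=\Gfd_Q(S)$ and $X=\RHom_R(S,M)$. The complex $X$ is cohomologically bounded because $S\in\Pcal(R)$. For a bounded complex $C$ of free $Q$-modules, adjunction gives
\begin{equation}\label{E:adj}
\Ext^i_Q(C,X)\cong\Ext^i_R(C\otimes_QS,M).
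\end{equation}

We first find a CM-quasi-deformation with $\Gid_Q(X)\le n+g$. Let $S=\widehat R$, and use Cohen's structure theorem to write $S$ as a quotient of a regular local ring $Q$. Since $S$ is Cohen-Macaulay, $\pd_Q(S)=\dim(Q)-\dim(S)=\grade_Q(S)$, so this is a CM-quasi-deformation with $g=\pd_Q(S)$. Let $C$ be a finite free resolution of a finitely generated $Q$-module $L$. The terms of $C\otimes_QS$ lie in $\Pcal(R)$, and its homology $\Tor^Q_j(L,S)$ vanishes for $j>g$. By Lemma \ref{truncate} and \eqref{E:adj}, $\Ext^i_Q(L,X)=0$ for $i>n+g$. The usual Baer criterion gives $\id_Q(X)\le n+g$, and (G1) applies.

It remains to show that $\Gid_Q(X)\ge n+g$ for every CM-quasi-deformation. By Corollary \ref{Rid}, there is a regular sequence $\xx=x_1,\dots,x_k$ in $R$ with $\Ext^n_R(R/\xx,M)\neq0$. Since $R\to S$ is faithfully flat, $\xx$ is regular in $S$, the $R$-module $S/R$ is flat, and the sequence
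$$0\to R/\xx\to S/\xx S\to(S/R)\otimes_RR/\xx\to0$$
is exact. Its last term lies in $\Fcal(R)=\Pcal(R)$, so $\Ext^{n+1}_R(-,M)$ vanishes on it. Consequently $\Ext^n_R(S/\xx S,M)\neq0$.

Let $y_1,\dots,y_r$ generate the kernel of $Q\to S$, and let $z_1,\dots,z_k\in Q$ lift the images of $x_1,\dots,x_k$ in $S$. Denote by $C$ the Koszul complex over $Q$ on these $r+k$ elements, and by $J$ the ideal they generate. The $y_j$ vanish in $S$, so $C\otimes_QS$ has a direct summand quasi-isomorphic to $(S/\xx S)[r]$. By \eqref{E:adj},
\begin{equation}\label{E:nonzero}
\Ext^{n+r}_Q(C,X)\neq0.
\end{equation}
For a prime $\qq\supseteq J$, the sequence $z_1,\dots,z_k$ is regular on $S_\qq$, and $\grade_{Q_\qq}(S_\qq)\ge\grade_Q(S)=g$. Hence (G2) gives
$$\depth(Q_\qq)=\Gfd_{Q_\qq}(S_\qq)+\depth_{Q_\qq}(S_\qq)\ge g+k.$$
Thus $J$ contains a regular sequence of length $g+k$ \cite[Proposition 1.2.10]{BH98}. By the depth sensitivity of the Koszul complex \cite[Theorem 1.6.17]{BH98}, $H_j(C)=0$ for $j>(r+k)-(g+k)=r-g$. Comparing Lemma \ref{truncate} with \eqref{E:nonzero}, we get $n+r\le\Rid_Q(X)+r-g$. So $\Gid_Q(X)\ge n+g$ by (G1).
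\end{proof}

\begin{cor}\label{TCMI}
Over a Cohen-Macaulay ring, $\Tcal=\CMI$.
\end{cor}
\begin{proof}
By Lemma \ref{local}, we may assume that the ring is local. By \eqref{E:classes} and Proposition \ref{CMRid}, both classes then consist of the modules $M$ with $\Rid_R(M)\le0$.
\end{proof}

\section{The dual class and Cohen-Macaulay flat modules}\label{s:flat}
\subsection{} For a module $M$ over a local ring $R$, Sahandi, Sharif, and Yassemi \cite{SSY20} define
$$\CMfd_R(M)=\inf\{\Gfd_Q(M\otimes_RS)-\Gfd_Q(S)\},$$
again with the infimum taken over all CM-quasi-deformations. Over any ring $R$, the class $\CMF$ consists of the modules $M$ with $\CMfd_{R_\mm}(M_\mm)\le0$ for every maximal ideal $\mm$. Two definable classes $\Xcal$ and $\Ycal$ are \emph{dual} if, for all modules $M$, we have $M\in\Xcal\Leftrightarrow M^+\in\Ycal$ and $M\in\Ycal\Leftrightarrow M^+\in\Xcal$.

\begin{prop}\label{dual}
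Over a Cohen-Macaulay ring $R$ of finite Krull dimension, $\CMF$ is the dual definable class of $\CMI$.
\end{prop}
\begin{proof}
Let $\Ccal=\{M\mid\Tor_1^R(N,M)=0\text{ for all }N\in\Fcal\}$. The isomorphism $\Ext^1_R(N,M^+)\cong\Tor_1^R(N,M)^+$ and \eqref{E:classes} give
$$M\in\Ccal\iff M^+\in\Tcal\iff\Tor_1^R(R/\xx,M)=0\text{ for all regular sequences }\xx.$$
The last condition is preserved by products and direct limits. The middle one passes to a pure submodule $M'$ of $M$, since $(M')^+$ is a direct summand of $M^+$. So $\Ccal$ is definable. As $R/\xx$ is finitely generated, we also have $\Tor_1^R(R/\xx,M^+)\cong\Ext^1_R(R/\xx,M)^+$, whence $M\in\Tcal$ if and only if $M^+\in\Ccal$. Thus $\Ccal$ is the dual definable class of $\Tcal=\CMI$.

It remains to show that $\Ccal=\CMF$. Membership in $\Ccal$ can be checked at maximal ideals, because $\Tor$ localizes and $\Fcal(R_\mm)=\{N_\mm\mid N\in\Fcal(R)\}$. We may therefore assume that $R$ is local. For any CM-quasi-deformation $R\to S\gets Q$, flatness of $S$ gives $\RHom_R(S,M^+)\cong(M\otimes_RS)^+$ in the derived category of $S$. By (G3), $\CMfd_R(M)=\CMid_R(M^+)$. Hence $M\in\CMF$ if and only if $M^+\in\CMI$, that is, if and only if $M\in\Ccal$.
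\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{HLG23b}

\bibitem[Bae40]{Baer} R. Baer, \emph{Abelian groups that are direct summands of every containing abelian group}, Bull. Amer. Math. Soc. \textbf{46} (1940), 800--806.

\bibitem[Bas60]{B60} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem[Bas62]{B62} H. Bass, \emph{Injective dimension in Noetherian rings}, Trans. Amer. Math. Soc. \textbf{102} (1962), 18--29.

\bibitem[BH09]{BH09} S. Bazzoni and D. Herbera, \emph{Cotorsion pairs generated by modules of bounded projective dimension}, Israel J. Math. \textbf{174} (2009), 119--160.

\bibitem[BH98]{BH98} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[Chr00]{C00} L. W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Mathematics, vol. 1747, Springer, 2000.

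\bibitem[CFF02]{CFF02} L. W. Christensen, H.-B. Foxby, and A. Frankild, \emph{Restricted homological dimensions and Cohen-Macaulayness}, J. Algebra \textbf{251} (2002), 479--502.

\bibitem[EH11]{EH11} E. E. Enochs and Z. Huang, \emph{Canonical filtrations of Gorenstein injective modules}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2415--2421.

\bibitem[EJ00]{EJ00} E. E. Enochs and O. M. G. Jenda, \emph{Relative homological algebra}, de Gruyter, 2000.

\bibitem[Ger01]{G01} A. A. Gerko, \emph{On homological dimensions}, Sb. Math. \textbf{192} (2001), 1165--1179.

\bibitem[GT12]{GT12} R. G\"obel and J. Trlifaj, \emph{Approximations and endomorphism algebras of modules}, 2nd ed., de Gruyter, 2012.

\bibitem[Hol04]{Holm} H. Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem[HLG23a]{HLG1} M. Hrbek and G. Le Gros, \emph{Restricted injective dimensions over Cohen-Macaulay rings}, arXiv preprint, May 2023; Preprint No. 24-2023, Institute of Mathematics of the Czech Academy of Sciences.

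\bibitem[HLG23b]{HLG2} M. Hrbek and G. Le Gros, \emph{The finite type of modules of bounded projective dimension and Serre's conditions}, arXiv:2311.14346.

\bibitem[HN\v S22]{HNS} M. Hrbek, T. Nakamura, and J. \v S\v tov\'\i\v cek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, arXiv preprint, 2022.

\bibitem[PS19]{PS19} L. Positselski and A. Sl\'avik, \emph{On strongly flat and weakly cotorsion modules}, Math. Z. \textbf{291} (2019), arXiv:1708.06833.

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[SSY20]{SSY20} P. Sahandi, T. Sharif, and S. Yassemi, \emph{Cohen-Macaulay homological dimensions}, Math. Scand. \textbf{126} (2020), 189--208.

\bibitem[Wei94]{Wei94} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

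\end{thebibliography}
\end{document}
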